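# Bayesian Principal Stratification with Continuous Post-Treatment Variables: Spurious Identification by Nonparametric Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal causal effects depend on the joint distribution of the two potential values of a post-treatment variable, of which an experiment reveals only the margins. When the variable is continuous, one line of work fixes a copula. Another gives the joint distribution a Dirichlet process mixture prior and relies on the posterior to express what the data leave undetermined. We prove that the posterior can fail completely at this task. For a Gaussian location mixture, suppose that treatment preserves, shifts or rescales the mixing distribution. Then, for almost every mixing density, the posterior converges to perfect dependence between the latent potential values, whatever the true dependence. If the margins are any two finite mixtures, it concentrates on the finitely many sparsest couplings. For a broad class of priors with unknown covariances, and for generic margins, it concentrates at every point of the identified set along suitable subsequences of sample sizes. Credible intervals for unidentified effects can therefore shrink to a point with the wrong sign, even in a correctly specified model.

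## 1 Introduction

Principal stratification compares treatment and control among units with the same pair of potential values of a post-treatment variable (Frangakis and Rubin, 2002). The resulting principal causal effects (PCEs) are used to study noncompliance, mediation and surrogate endpoints. Since each unit reveals one member of the pair, the analysis requires some account of the dependence between the two.

With a continuous post-treatment variable, this dependence is an unknown copula. Efron and Feldman (1991) assume that treatment preserves ranks, while Jin and Rubin (2008) and Bartolucci and Grilli (2011) use parametric models. Lu, Jiang and Ding (2023) develop identification and efficient estimation under principal ignorability and a known copula, and Zhang and Yang (2024) study local effects under the same assumptions. The copula remains an input that the analyst must supply.

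Bayesian nonparametrics appears to remove this requirement. Schwartz, Li and Mealli (2011) model the pair by a Dirichlet process mixture of bivariate Normals. The prior has large support, so one expects the posterior to stay spread over the joint distributions compatible with the data. Finite-dimensional theory supports this expectation: the posterior tends to the conditional prior on the identified set (Poirier, 1998; Gustafson, 2010; Moon and Schorfheide, 2012). Under principal ignorability, Wu and Antonelli (2024) find that the posterior of the cross-world correlation in a Gaussian model equals its prior. Lu et al. (2023) caution that model-based estimates may be unstable without identification. To our knowledge, the large-sample behavior of the mixture posterior on the identified set has not been determined.

We show that mixture priors do not avoid a dependence assumption. They make a strong one implicitly. Section 2 describes the model. Section 3 finds the posterior limit for continuous mixing distributions related by an affine map, confines it to an explicit finite set for all finite mixtures, and gives a PCE whose sign is reversed. Section 4 treats unknown covariances, vector variables and joint models for the outcome. Section 5 discusses remedies and limitations. All proofs are in the Supplementary Material.

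Our results are related to classical failures of nonparametric posteriors (Freedman, 1965; Diaconis and Freedman, 1986), to inconsistency for the number of clusters (Miller and Harrison, 2014), and to the unintended prior information studied by Linero (2024). Unlike the classical examples, the posterior in Section 3 recovers the observed margins. Contraction results for mixing measures (Nguyen, 2013; Ascolani, 2026) concern identified quantities and do not address the coupling. We use moment matching as in Lindsay (1989), Ghosal and van der Vaart (2001) and Wu and Yang (2020), and compare prior volumes in the spirit of Rousseau and Mengersen (2011). The main new ingredient is a comparison of these volumes that is sharp in its leading constant when the number of components diverges.

We write $\phi$ for the standard Normal density, $*$ for convolution, $\delta_x$ for a point mass and $W$ for the 1-Wasserstein distance. Let $M_j(\mu)=\int x^j\,d\mu$.

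## 2 Setup and assumptions

### 2.1 Setup

We observe $n$ independent copies of a binary treatment $Z$, a post-treatment variable $S=S_Z$ and an outcome $Y=Y_Z$. We omit covariates. The principal stratum is $U=(S_1,S_0)$, and the PCE surface is
$$\tau(s_1,s_0)=E\{Y_1-Y_0\mid U=(s_1,s_0)\}.$$
Summaries of this surface, such as averages over regions and the projections of Lu et al. (2023), depend on the law of $U$.

### 2.2 Assumptions

**Assumption 1 (Randomization).** $Z$ is independent of $(S_1,S_0,Y_1,Y_0)$, and $0<P(Z=1)<1$.

**Assumption 2 (Prior).**

(a) Given $\theta=(\theta_1,\theta_0)$, the stratum $U$ is bivariate Normal with mean $\theta$ and identity covariance, and $\theta\sim G$. The prior $\Pi$ on $G$ is a Dirichlet process with precision $\alpha>0$ and base distribution $H$. The density of $H$ is bounded above and away from zero on its support $\Theta^2$, where $\Theta$ is a compact interval.

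(b) In the outcome model, the law of $Y_z$ given $U$ depends only on $S_z$. Its prior is independent of $G$.

Part (a) is the location version of the model of Schwartz et al. (2011). The unit variance fixes the scale, and $\Theta$ may be arbitrarily wide. Part (b) is principal ignorability. Writing $G_1,G_0$ for the margins of $G$, the posterior is
$$\Pi_n(dG)\ \propto\ \prod_{i=1}^n(\phi*G_{Z_i})(S_i)\,\Pi(dG).$$

**Assumption 3 (Correct margins).** The true density of $S_z$ is $\phi*G_z^*$, where $G_z^*$ is supported in the interior of $\Theta$, for $z=0,1$.

The identified set for $G$ consists of all couplings of $G_1^*$ and $G_0^*$. Each lies in the weak support of $\Pi$, and all give the same law of the data. The results below therefore hold whichever coupling is true.

## 3 Posterior limits under the Dirichlet process

### 3.1 Continuous mixing distributions

We first consider the two-sample location-scale model for the mixing distributions. Let $T(x)=c+\lambda x$ with $\lambda\ne0$. Let $I$ be a compact interval such that $I$ and $T(I)$ lie in the interior of $\Theta$. For a distribution $Q$ on $I$, let $G_T$ be the law of $(T(\theta_0),\theta_0)$ when $\theta_0\sim Q$.

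Call a probability measure $\Lambda$ on the distributions on $I$ *diffuse* if:

1. $\Lambda$-almost every $Q$ has a bounded density that is bounded away from zero on some interval;
2. for some $C$ and every $k$, the vector $(M_1(Q),\dots,M_k(Q))$ has a Lebesgue density at most $e^{Ck^2}$ under $\Lambda$.

The measure $\Lambda$ only defines "almost every" and plays no role in the inference.

**Example 1.** Let $g_0$ be any bounded density on $I$ with $\inf_Jg_0>\epsilon>0$ on an interval $J$. Let $p_j$ be the Legendre polynomials on $J$, with supremum norm one, and let $\xi_j$ be independent and uniform on $[-1,1]$. The law of
$$g_0+\epsilon\,1_J\sum_{j\ge1}2^{-j}\xi_jp_j$$
is diffuse. Indeed, $M_k$ is an affine function of $\xi_1,\dots,\xi_k$ in which $\xi_k$ has coefficient at least $C^{-k}$ in absolute value.

**Theorem 1 (Collapse to perfect dependence).** *Suppose that Assumptions 1 and 2 hold and that $\Lambda$ is diffuse. For $\Lambda$-almost every $Q$, if Assumption 3 holds with $G_0^*=Q$ and $G_1^*$ the image of $Q$ under $T$, then*
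$$\Pi_n\{W(G,G_T)>\epsilon\}\to0\quad\text{in probability, for every }\epsilon>0.$$

When $T$ is the identity, treatment has no effect on the distribution of $S$. The posterior concludes that it has no effect on the latent value of any unit, even if $S_1$ and $S_0$ are independent. A shift in distribution is read as a constant latent effect, and a reflection as a reversal of latent ranks. Some exceptional set is necessary: if $\Theta$, $H$ and $Q$ are symmetric under sign changes, the limits for $T(x)=x$ and $T(x)=-x$ cannot be distinguished.

The mechanism is that the two margins of $G$ share their weights. The data determine about $m=\log n/\log\log n$ moments of each margin, and matching them takes about $m/2$ atoms. Under an affine relation, one set of Gaussian quadrature weights serves both arms. Such configurations have prior probability at least $\exp\{-(7/16+o(1))\,m\log n\}$. We prove that fitting the data with a fixed fraction of mass away from the graph of $T$ requires a constant strictly larger than $7/16$.

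**Remark 1.** Theorem 1 does not require the prior to impose principal ignorability. It remains true if Assumption 2(b) is replaced by Normal linear regressions of $Y_z$ on $(S_1,S_0)$, whose parameters are independent of $G$ and have a positive continuous prior density. For this we require the true regression of $Y$ on $S$ in each arm to be Normal and linear.

### 3.2 Finite mixtures

The next result needs no relation between the arms and has no exceptional set. Let
$$G_1^*=\sum_{i=1}^{k_1}p_i\delta_{x_i},\qquad G_0^*=\sum_{j=1}^{k_0}q_j\delta_{y_j},$$
with positive weights and distinct locations in each arm. Let $\mathcal S$ be the set of their couplings with the fewest atoms. These are vertices of the transportation polytope, so $\mathcal S$ is finite.

**Theorem 2 (Collapse to the sparsest couplings).** *Under Assumptions 1–3, for any such $G_1^*$ and $G_0^*$,*
$$\Pi_n\Big\{\min_{G'\in\mathcal S}W(G,G')>\epsilon\Big\}\to0\quad\text{in probability, for every }\epsilon>0.$$

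The identified set has dimension $(k_1-1)(k_0-1)$, yet the posterior retains only finitely many of its extreme points.

**Example 2.** Let the weights be $(p,1-p)$ and $(q,1-q)$. If $p\notin\{q,1-q\}$, then $\mathcal S$ consists of the two Fréchet–Hoeffding couplings. The posterior thus imposes that one of the four latent classes is empty, as a monotonicity assumption would. If $p=q\neq1/2$, it converges to the single coupling that matches equal weights.

A finitely supported $G$ with distinct weights and distinct coordinates is the only sparsest coupling of its margins, and such $G$ are dense. Starting from any margins, an arbitrarily small perturbation can therefore place the posterior limit arbitrarily close to any prescribed coupling.

### 3.3 Consequences for principal causal effects

**Corollary 1.** *In the setting of Theorem 1, suppose that the posterior of the outcome parameters $\beta$ is consistent at $\beta^*$. Let $\psi(G,\beta)$ be a real estimand that is continuous at $(G_T,\beta^*)$. Both endpoints of its equal-tailed credible interval, at any fixed level, converge in probability to $\psi(G_T,\beta^*)$. The coverage tends to zero whenever the true value is different.*

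This follows from Theorem 1 and the continuous mapping theorem.

**Example 3 (Sign reversal).** Let $T$ be the identity. Write $\bar s$, $v$ and $\kappa_3$ for the mean, variance and third central moment of $S$. For almost every $Q$, $\kappa_3\neq0$. Suppose that
$$E(Y_z\mid U)=\mu(S_z),\qquad \mu(s)=\beta_1(s-\bar s)+\beta_2(s-\bar s)^2,$$
and fit a correctly specified quadratic regression. Project $\tau$ onto $(1,s_1-s_0)$. The slope
$$\eta=\frac{\operatorname{cov}\{\tau(U),S_1-S_0\}}{\operatorname{var}(S_1-S_0)}$$
measures how well the effect on $S$ predicts the effect on $Y$.

If $S_1$ and $S_0$ are independent, then $\eta=\beta_1+\beta_2\kappa_3/v$. Under $G_T$, the difference $S_1-S_0$ is pure kernel noise, and Stein's identity gives $\eta=E\{\mu'(S)\}=\beta_1$. Take $\beta_1\ne0$ and $\beta_2=-2\beta_1v/\kappa_3$, with independent $S_1$ and $S_0$. The true slope is $-\beta_1$, while the credible interval shrinks to $+\beta_1$.

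## 4 General mixture priors

We now drop the fixed kernel and principal ignorability. Let $V_z\in\mathbb R^d$ collect the potential outcome and any number of post-treatment variables. Model $(V_1,V_0)$ by
$$e_G=\int N(\theta,\Sigma)\,dG(\theta,\Sigma),\qquad G=\sum_kw_k\delta_{(\theta^{(k)},\Sigma^{(k)})}.$$

**Assumption 4 (General prior).**

(a) Almost surely the positive weights are distinct, and for each $z$ the arm-$z$ blocks of the $\theta^{(k)}$ are distinct.

(b) Either all components share one unknown covariance matrix, or their number is almost surely finite.

(c) For every distribution $e$ on $\mathbb R^{2d}$ and every $\epsilon>0$, the measure $e\otimes\delta_{\epsilon\,\mathrm{Id}}$ is in the weak support of the prior.

This covers Dirichlet and Pitman–Yor location mixtures with a Normal base distribution and an inverse-Wishart covariance (Shen, Tokdar and Ghosal, 2013, study the Dirichlet case). It also covers location-scale mixtures with a prior on the number of components. A set is *residual* if its complement is a countable union of nowhere dense sets.

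**Theorem 3 (Generic instability).** *Suppose that Assumption 1 holds.*

*(a) Under Assumption 4, there is a residual set of pairs of densities $(f_1,f_0)$ on $\mathbb R^d$, in the $L_1$ metric, with the following property. If $V_z$ has density $f_z$, then for every coupling $e$ of $(f_1,f_0)$ there is a deterministic sequence $n_k\to\infty$ such that*
$$\Pi_{n_k}(e_G\in O)\to1\quad\text{in probability, for every weak neighborhood $O$ of }e.$$

*(b) Under Assumption 2, the same holds for $G$, for a weakly residual set of pairs $(G_1^*,G_0^*)$ of distributions on $\Theta$.*

For generic margins, every continuous estimand that is not identified therefore has credible intervals whose coverage has limit inferior zero, whichever coupling is true. The proof combines the category argument of Freedman (1965) with one observation: matching equal weights recovers the coupling from its margins with prior probability one.

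## 5 Discussion

Large support does not make a prior agnostic about cross-world dependence. In the settings above, a mixture posterior behaves as if the analyst had assumed a particular coupling, or one of finitely many. The data cannot expose the error, because all couplings fit equally well.

The remedy is to separate the identified and unidentified parts of the model, as in the transparent parameterizations of Richardson, Evans and Robins (2011). One can model the margins flexibly and give the copula an independent prior, which under Assumption 2(b) the data do not update. Alternatively, one can vary the copula in a sensitivity analysis, as in Kim et al. (2019) and Lu et al. (2023). Our results give a reason to prefer these constructions to a mixture prior on the joint law.

Several questions remain open. Theorems 1 and 2 assume a known kernel variance and a compactly supported base distribution. We do not determine the posterior for a given pair of mixing densities that are not affinely related, and Theorem 3 is generic only in the topological sense. Infinite mixtures with component-specific covariances, and priors with arm-specific weights (Zorzetto et al., 2024), are not covered.

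## References

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Bartolucci, F. and Grilli, L. (2011). Modeling partial compliance through copulas in a principal stratification framework. *JASA* 106, 469–479.

Diaconis, P. and Freedman, D. (1986). On the consistency of Bayes estimates. *Ann. Statist.* 14, 1–26.

Doob, J. L. (1949). Application of the theory of martingales. In *Le Calcul des Probabilités et ses Applications*, 23–27. CNRS.

Efron, B. and Feldman, D. (1991). Compliance as an explanatory variable in clinical trials. *JASA* 86, 9–17.

Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. *Biometrics* 58, 21–29.

Freedman, D. (1965). On the asymptotic behavior of Bayes estimates in the discrete case II. *Ann. Math. Statist.* 36, 454–456.

Ghosal, S. and van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29, 1233–1263.

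Gustafson, P. (2010). Bayesian inference for partially identified models. *Int. J. Biostat.* 6(2), 17.

Jin, H. and Rubin, D. B. (2008). Principal stratification for causal inference with extended partial compliance. *JASA* 103, 101–111.

Kim, C., Daniels, M. J., Hogan, J. W., Choirat, C. and Zigler, C. M. (2019). Bayesian methods for multiple mediators. *Ann. Appl. Stat.* 13, 1927–1956.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Lindsay, B. G. (1989). Moment matrices: applications in mixtures. *Ann. Statist.* 17, 722–740.

Linero, A. R. (2024). In nonparametric and high-dimensional models, Bayesian ignorability is an informative prior. *JASA* 119, 2785–2798.

Lu, S., Jiang, Z. and Ding, P. (2023). Principal stratification with continuous post-treatment variables: nonparametric identification and semiparametric estimation. arXiv:2309.12425.

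Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *JMLR* 15, 3333–3370.

Moon, H. R. and Schorfheide, F. (2012). Bayesian and frequentist inference in partially identified models. *Econometrica* 80, 755–782.

Nguyen, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* 41, 370–400.

Poirier, D. J. (1998). Revising beliefs in nonidentified models. *Econometric Theory* 14, 483–509.

Richardson, T. S., Evans, R. J. and Robins, J. M. (2011). Transparent parameterizations of models for potential outcomes. In *Bayesian Statistics 9*, 569–610.

Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *JRSS B* 73, 689–710.

Schwartz, S. L., Li, F. and Mealli, F. (2011). A Bayesian semiparametric approach to intermediate variables in causal inference. *JASA* 106, 1331–1344.

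Shen, W., Tokdar, S. T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. *Biometrika* 100, 623–640.

Walker, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* 32, 2028–2043.

Wu, M. and Antonelli, J. (2024). Partial identification of principal causal effects under violations of principal ignorability. arXiv:2412.06628.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 1981–2007.

Yakowitz, S. J. and Spragins, J. D. (1968). On the identifiability of finite mixtures. *Ann. Math. Statist.* 39, 209–214.

Zhang, Y. and Yang, S. (2024). Semiparametric localized principal stratification analysis with continuous strata. arXiv:2406.13478.

Zorzetto, D., Canale, A., Mealli, F., Dominici, F. and Bargagli-Stoffi, F. J. (2024). Bayesian nonparametrics for principal stratification with continuous post-treatment variables. arXiv:2405.17669.

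# Supplementary Material

Section S1 collects notation and lemmas. Sections S2–S4 prove Theorems 1–3.

## S1 Preliminaries

### S1.1 Notation

Put
$$L=\log n,\quad m=\frac L{\log L},\quad \rho=e^{-L/\sqrt{\log L}},\quad \varepsilon_j=n^{-(1-j/m)/2},\quad \Psi(t)=\frac t2-\frac{t^2}4 .$$
Constants $c,C>0$ do not depend on $n$ and may change between occurrences. Write $x\preceq y$ if $x\le n^{o(1)}y$, with a deterministic $o(1)$ that is uniform over all indices and variables.

For every $C$ we have $C^m\rho\to0$ and $C^m/\rho\preceq1$. A product of $O(m)$ factors $n^{o(1)}$ is $e^{o(mL)}$. We have $\sqrt{j!/n}\le\varepsilon_j$ for $j\le m$, and Stirling's formula gives $\sqrt{j!/n}=\varepsilon_jn^{o(1)}$ uniformly for $j\le 2m$. For fixed $0<t\le1$,
$$\prod_{1\le j\le tm}\varepsilon_j=\exp[-\{\Psi(t)+o(1)\}mL],\qquad \Psi(1)=\tfrac14,\quad\Psi(\tfrac12)=\tfrac3{16}.\tag{S1}$$

We use a standard fact about polynomials of degree at most $2m$. The sum of the absolute coefficients, and the supremum and $L_2$ norms on any fixed intervals, are within a factor $C^m$ of one another. In particular, a monic polynomial has $L_2$ norm at least $C^{-m}$.

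### S1.2 Reduction to prior probabilities

Let $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and let $\mathrm{KL}$ denote Kullback–Leibler divergence. Part (b) of the next lemma follows an argument of Wu and Yang (2020).

**Lemma S1.** *Let $\mu,\nu$ be distributions on $[-R,R]$ and $\Delta_j=|M_j(\mu)-M_j(\nu)|$. Then*

*(a) $\Delta_j\le2(1+R)^j\sqrt{j!}\;h(\phi*\mu,\phi*\nu)$;*

*(b) $\mathrm{KL}(\phi*\nu,\phi*\mu)\le\sum_{j\ge1}C^j\max_{i\le j}\Delta_i^2/j!$.*

*Proof.* Let $\mathrm{He}_j$ be the Hermite polynomials and $\xi\sim N(0,1)$. The identity $\mathrm{He}_j(x+\xi)=\sum_i\binom jix^{j-i}\mathrm{He}_i(\xi)$ shows that $\mathrm{He}_j(x+\xi)$ has mean $x^j$ and second moment at most $(1+R)^{2j}j!$. The Cauchy–Schwarz inequality gives (a).

For (b), let $\bar x$ be the mean of $\mu$. Jensen's inequality gives $(\phi*\mu)(x)\ge e^{-R^2/2}\phi(x-\bar x)$. Also
$$(\phi*\nu-\phi*\mu)(x)=\phi(x-\bar x)\sum_j\Delta_j'\,\mathrm{He}_j(x-\bar x)/j!,$$
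where $\Delta'_j$ is the difference of the moments about $\bar x$, so that $|\Delta_j'|\le(1+R)^j\max_{i\le j}\Delta_i$. Bound KL by the $\chi^2$ divergence and use orthogonality. ∎

Let $P_G$ and $P^*$ be the model and true laws of $(Z,S)$. For a fixed constant $C$, define
$$\mathcal K_n=\{G:\mathrm{KL}(P^*,P_G)\le C/n\},$$
$$F_n=\{G:|M_j(G_z)-M_j(G^*_z)|\le\varepsilon_j/\rho\ \text{ for }1\le j\le m,\ z=0,1\}.$$

**Lemma S2.** *If $\Pi(\mathcal K_n)\ge e^{-L^2}$ and $\Pi(A\cap F_n)/\Pi(\mathcal K_n)\to0$, then $\Pi_n(A)\to0$ in probability.*

*Proof.* Let $R_n(G)$ be the likelihood ratio of $P_G$ to $P^*$. Since $ER_n=1$, we have $E(\log R_n)_+\le1$, and so $E(\log R_n)_-\le C+1$ on $\mathcal K_n$. By the Jensen and Markov inequalities, $\int R_n\,d\Pi\ge e^{-t}\Pi(\mathcal K_n)$ with probability at least $1-(C+1)/t$. The integral of $R_n$ over $A\cap F_n$ has mean $\Pi(A\cap F_n)$.

The complement of $F_n$ is a union of at most $4m$ half-spaces $\mathcal H$. By Lemma S1(a), every $G\in\mathcal H$ has Hellinger affinity at most $1-cL^4/n$ with $P^*$. Following Walker (2004), write $\int_{\mathcal H}R_n\,d\Pi/\Pi(\mathcal H)$ as a product of ratios of predictive densities to the true density. By convexity, each predictive law is $P_{\bar G}$ for some $\bar G\in\mathcal H$. Successive conditional expectations give
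$$E\Big(\int_{\mathcal H}R_n\,d\Pi\Big)^{1/2}\le e^{-cL^4}.$$
These terms are negligible relative to $e^{-L^2}$. ∎

### S1.3 Two representations of the prior

For lower bounds we use stick breaking. The first $K$ weights $v_1,\dots,v_K$ have joint density at least
$$\alpha^K(1-v_1-\dots-v_K)^{\alpha-1},\tag{S2}$$
and their locations are independent draws from $H$.

For upper bounds we write $G=\Gamma/|\Gamma|$, where $\Gamma=\sum_k\gamma_k\delta_{\theta^{(k)}}$. The pairs $(\gamma_k,\theta^{(k)})$ form a Poisson process with intensity $\alpha\gamma^{-1}e^{-\gamma}d\gamma\,H(d\theta)$. The total mass $|\Gamma|$ is Gamma$(\alpha,1)$ and independent of $G$. By Campbell's formula, $\Xi=\sum_k\gamma_k^{1/2}$ satisfies $Ee^{\Xi}<\infty$. Hence, for $0<u\le1$,
$$\Pi(A)\le Cu^{-1}\big\{P(G\in A,\ 1\le|\Gamma|\le1+u,\ \Xi\le L^3)+e^{-L^3}\big\}.\tag{S3}$$

Call an atom *heavy* if $\rho\le\gamma_k\le2$. On heavy atoms, the intensity is at most $C/\rho$ times Lebesgue measure on a bounded set. The multivariate Mecke formula (Last and Penrose, 2017, Theorem 4.4) therefore gives the following bound.

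**(M)** Consider the event that some $k$ distinct heavy atoms satisfy a condition, which may involve the remaining atoms. Its probability is at most $(C/\rho)^k$ times the expected Lebesgue volume of the masses and locations of $k$ atoms satisfying the condition, with the remaining atoms drawn as an independent copy of $\Gamma$.

Let $\Delta(x)=\prod_{i<l}|x_i-x_l|$.

**Lemma S3.** *Let $|c_i|\ge\rho$ for $i=1,\dots,k$. Consider the set of $x\in\mathbb R^k$ with $\Delta(x)\ge D$ such that, for each $j=1,\dots,k$, the sum $\sum_ic_ix_i^j$ lies in a given interval of length $l_j$. Its volume is at most $\rho^{-k}D^{-1}\prod_jl_j$.*

*Proof.* The map from $x$ to these sums has absolute Jacobian $k!\,\Delta(x)\prod_i|c_i|$. By Bézout's theorem, each value has at most $k!$ preimages with nonzero Jacobian. Apply the area formula. ∎

## S2 Proof of Theorem 1

Use the coordinates $a=T^{-1}(\theta_1)$ and $b=\theta_0$, which lie in $[-R,R]$ for some $R\ge1$. Write $G^a,G^b$ for the corresponding margins, and $F_n(Q)$ to show the dependence of $F_n$ on the truth. On $F_n(Q)$,
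$$|M_j(G^a)-M_j(Q)|+|M_j(G^b)-M_j(Q)|\preceq\varepsilon_j,\qquad 1\le j\le m.\tag{S4}$$

Let $\mathcal Q$ be the weakly compact set of distributions on $I$ with density at most $C_0$ everywhere and at least $1/C_0$ on an interval $J$. Countably many such sets carry $\Lambda$, so we may fix one.

### S2.1 Lower bound

**Lemma S4.** *For every $Q\in\mathcal Q$, $\ \Pi(\mathcal K_n)\ge\exp[-\{7/16+o(1)\}mL]$.*

*Proof.* Let $K$ be the least integer with $(2K)!\ge n/\rho$, so that $K=\{1/2+o(1)\}m$. Put $\ell_j=\rho\min\{1,\sqrt{j!/n}\}$. These numbers are nondecreasing, and $\ell_j=\varepsilon_jn^{o(1)}$ for $j\le2K$.

*Step 1: weights and first coordinates.* Let $u_0=0$ and $|u_j|\le\ell_j$ for $1\le j<2K$. Let $q$ be the polynomial of degree less than $2K$ with $\int_Jx^jq\,dx=u_j$ for all $j<2K$. Then
$$\|q\|_{L_2(J)}^2\le C^m\rho\,\|q\|_{L_2(J)},$$
so $\sup_J|q|\to0$. Thus $Q_u=Q+q1_J\,dx$ is a distribution on $I$ with density at least $1/(2C_0)$ on $J$.

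Its Gaussian quadrature rule $\sum_{k\le K}w_k\delta_{a_k}$ has nodes in $I$, positive weights, and moments $M_j(Q)+u_j$ for $j<2K$. With $\omega_k(x)=\prod_{l\ne k}(x-a_l)$,
$$w_k\,\omega_k(a_k)^2=\int\omega_k^2\,dQ_u\ge C^{-m}.$$
Consequently $w_k\ge C^{-m}$ and $|\omega_k(a_k)|\ge C^{-m}$.

The map $(w_1,\dots,w_{K-1},a)\mapsto u$ is $C^m$-Lipschitz. The set of rules obtained as $u$ varies therefore has volume at least $C^{-m^2}\prod_{j<2K}\ell_j$.

*Step 2: second coordinates.* Fix one such rule. Define $\Phi_j(b)=\sum_kw_k(b_k^j-a_k^j)$ and $\Phi=(\Phi_1,\dots,\Phi_K)$. The derivative $D\Phi(a)$ has entries $jw_ka_k^{j-1}$. Its inverse is given by the coefficients of $\omega_k/\omega_k(a_k)$ divided by $jw_k$, and so has norm at most $C^m$. The derivative $D\Phi$ is $C^m$-Lipschitz near $a$.

Suppose that $|y_j|\le\ell_j$ for $j\le K$. Since $\ell_K\le\rho$, the map $b\mapsto b-D\Phi(a)^{-1}\{\Phi(b)-y\}$ is a contraction of a ball of radius $C^m\ell_K$ about $a$. Hence $\Phi(b)=y$ has a solution in this ball. It follows that
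$$\{b:\|b-a\|\le C^m\ell_K,\ |\Phi_j(b)|\le\ell_j\text{ for }j\le K\}$$
has volume at least $C^{-m^2}\prod_{j\le K}\ell_j$. On this set, $|\Phi_j(b)|\le C^m\ell_K\le C^m\ell_j$ for $K<j<2K$, and all $b_k$ lie in $\Theta$ for large $n$.

*Step 3: prior probability.* Let
$$G=(1-r)\sum_kw_k\delta_{(a_k,b_k)}+rG',$$
with $(w,a,b)$ as above, $r\le1/n$ and $G'$ arbitrary. In both arms, the error in the $j$th moment is at most $C^m\ell_j$ for $j<2K$. By Lemma S1(b),
$$\mathrm{KL}(P^*,P_G)\le C^m\rho^2/n+\sum_{j\ge2K}C^j/j!=o(1/n).$$
By (S2) and the lower bound on the density of $H$, these $G$ have prior probability at least
$$n^{-\alpha}C^{-m^2}\prod_{j<2K}\ell_j\prod_{j\le K}\ell_j .$$
Now apply (S1), noting that $m^2=o(mL)$ and $1/4+3/16=7/16$. ∎

### S2.2 Upper bound

Fix $\zeta>0$, and let
$$A=\{G:G(|a-b|\ge\zeta)\ge\zeta\},\qquad D_n=\bigcup_{Q\in\mathcal Q}F_n(Q).$$

**Lemma S5.** *There is $c>0$ such that $\Pi(A\cap D_n)\le\exp\{-(3/16+c)mL\}$ for large $n$.*

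*Proof.* By (S3) with $u=1$, it suffices to bound the probability that $G\in A\cap D_n$, $1\le|\Gamma|\le2$ and $\Xi\le L^3$. We work on this event, with $G\in F_n(Q)$. By (S4),
$$|M_j(\Gamma^a)-M_j(\Gamma^b)|\preceq\varepsilon_j,\qquad 0\le j\le m.\tag{S5}$$
We find three families of heavy atoms and then apply (M).

*Step 1: many separated atoms lie off the diagonal.* By Jackson's theorem, a 1-Lipschitz function on $[-R,R]$ that vanishes at zero is within $C/m$ of a polynomial of degree at most $m/2$. The coefficients of this polynomial are at most $C^m$. Thus (S4) gives $W(G^b,Q)\le C_1/m$.

Cover $[-R,R]^2$ by squares of side $\zeta/4$. Some square $J_a\times J_b$ with $\operatorname{dist}(J_a,J_b)\ge\zeta/2$ has $G$-mass at least a constant $\zeta_1>0$. Atoms that are not heavy have total mass at most $\rho^{1/2}\Xi\to0$.

Choose a maximal family of heavy atoms in this square whose $b$-coordinates are $1/m$-separated, and let $X$ be the set of these coordinates. For $u>1$, put $f(x)=\{u/m-\operatorname{dist}(x,X)\}_+$. Then
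$$\frac{\zeta_1(u-1)}{2m}\le\int f\,dG^b\le\frac{C_1}m+\frac{C_0|X|u^2}{m^2}.$$
Choosing $u$ so that $\zeta_1(u-1)/2=C_1+1$ gives $|X|\ge m/(C_0u^2)$.

Fix $\kappa>0$ with $32\kappa\le\min\{1/8,\,1/(C_0u^2)\}$, and set
$$r=\lfloor(\tfrac12-\kappa)m\rfloor,\qquad t=\lfloor4\kappa m\rfloor,\qquad s=\lfloor32\kappa m\rfloor,\qquad d=n^{-1/8}.$$
Let $\mathcal E$ consist of $s$ atoms from the family just constructed.

*Step 2: each margin has $r$ well-spread atoms.* Let $\omega$ be monic of degree $r-1$ with roots in $[-R,R]$. Then $\int\omega^2\,dQ\ge C^{-m}$. By (S4), replacing $Q$ with $G^a$ changes this integral by at most $n^{-\kappa+o(1)}$. Hence $\int\omega^2\,d\Gamma^a\ge C^{-m}$.

Choose a set $\mathcal A$ of $r$ atoms that maximizes $\Delta(a_{\mathcal A})^2\prod_{k\in\mathcal A}\gamma_k^{1/2}$, in the manner of weighted Fekete points. The maximum is attained because $\gamma_k\to0$. For $k\in\mathcal A$, let $\omega_k(x)=\prod_{l\in\mathcal A\setminus\{k\}}(x-a_l)$. Exchanging atom $k$ for any atom $i$ shows that $\gamma_i^{1/2}\omega_k(a_i)^2\le\gamma_k^{1/2}\omega_k(a_k)^2$. Therefore
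$$C^{-m}\le\sum_i\gamma_i\,\omega_k(a_i)^2\le\Xi\,\gamma_k^{1/2}\omega_k(a_k)^2 .$$
It follows that the atoms of $\mathcal A$ are heavy and satisfy
$$\prod_{l\in\mathcal A\setminus\{k\}}|a_k-a_l|\ge\rho,\qquad k\in\mathcal A.\tag{S6}$$
In the same way we obtain $r$ heavy atoms $\mathcal B$ whose $b$-coordinates satisfy (S6). Every subset of either family has $\Delta\ge e^{-o(mL)}$ in the relevant coordinate.

The families $\mathcal A$, $\mathcal B$ and $\mathcal E$ may overlap. There are $m^{O(m)}=e^{o(mL)}$ overlap patterns, subsets and matchings among them, so we may fix all such choices. By (M) and Fubini's theorem, it suffices to select some coordinates of these atoms as *free* and to bound their volume uniformly in everything else. Put $\omega_{\mathcal B}(x)=\prod_{l\in\mathcal B}(x-b_l)$.

*Step 3: the case where $|\omega_{\mathcal B}(a_k)|\ge d$ for at least $t$ atoms of $\mathcal A$.* Let $\mathcal A'$ consist of $t$ such atoms, and take $b_{\mathcal B}$ and $a_{\mathcal A'}$ as free. Their joint Vandermonde product is
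$$\Delta(b_{\mathcal B})\,\Delta(a_{\mathcal A'})\prod_{k\in\mathcal A'}|\omega_{\mathcal B}(a_k)|\ge d^{\,t}e^{-o(mL)}.$$
Apply Lemma S3 to (S5) for $j\le r+t$, with coefficients $\gamma_l$ for $l\in\mathcal B$ and $-\gamma_k$ for $k\in\mathcal A'$. The volume is at most $e^{o(mL)}d^{-t}\prod_{j\le r+t}\varepsilon_j$. By (S1), this equals $\exp[-\{c_1+o(1)\}mL]$, where
$$c_1=\Psi(\tfrac12+3\kappa)-\frac\kappa2=\frac3{16}+\frac\kappa4-\frac{9\kappa^2}4>\frac3{16}.$$

*Step 4: the remaining case.* At least $r-t$ atoms $k\in\mathcal A$ now have $|\omega_{\mathcal B}(a_k)|<d$. Let $b_l$ be the root nearest to such an $a_k$. Since $|a_k-b_i|\ge|b_l-b_i|/2$ for every $i\in\mathcal B$, (S6) gives
$$|a_k-b_l|\le2^rd/\rho\preceq d .$$
By (S6), the points $a_k$ are separated by at least $\rho(2R)^{-m}$, so different $k$ give different $l$. We obtain $\mathcal B'\subset\mathcal B$ of size $r-t$ and a map $\iota:\mathcal B'\to\mathcal A$ with $|b_l-a_{\iota(l)}|\preceq d$.

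Take $b_{\mathcal B'}$ and $\gamma_{\mathcal E}$ as free. Define $x_l=a_{\iota(l)}$ for $l\in\mathcal B'$, and $x_l=b_l$ for all other atoms. No $x_l$ depends on a free coordinate. For $k\in\mathcal E$, let
$$P_k(x)=\prod_{l\in\mathcal E\setminus\{k\}}\frac{x-x_l}{x_k-x_l}\ \prod_{l\in\mathcal E}\frac{x-a_l}{x_k-a_l}.$$
These polynomials also do not depend on the free coordinates.

Whenever the event can occur, the points $x_{\mathcal E}$ are $1/(2m)$-separated and lie at distance at least $\zeta/4$ from $a_{\mathcal E}$. The product of the denominators is then at least
$$\frac{(s-1)!}{(4m)^{s-1}}\Big(\frac\zeta4\Big)^s\ge C^{-m}$$
in absolute value. Thus $P_k$ has degree less than $m/4$ and coefficients at most $C^m$. By (S5), $|\int P_k\,d\Gamma^b-\int P_k\,d\Gamma^a|\preceq n^{-3/8}$. Replacing each $b_l$ by $x_l$ gives
$$\Big|\sum_i\gamma_i\{P_k(x_i)-P_k(a_i)\}\Big|\preceq d .$$
The atoms of $\mathcal E$ contribute exactly $\gamma_k$ to this sum. The other terms involve no free coordinate. Hence $\gamma_{\mathcal E}$ is confined to a fixed box of volume $d^{\,s}e^{o(mL)}$.

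For each value of $\gamma_{\mathcal E}$, Lemma S3 and (S5) confine $b_{\mathcal B'}$ to a set of volume at most $e^{o(mL)}\prod_{j\le r-t}\varepsilon_j$. The total volume is at most $\exp[-\{c_2+o(1)\}mL]$, where
$$c_2=\Psi(\tfrac12-5\kappa)+4\kappa=\frac3{16}+\frac{11\kappa}4-\frac{25\kappa^2}4>\frac3{16}.$$
Steps 3 and 4 exhaust the possibilities. ∎

### S2.3 Completion of the proof

For fixed $G$, diffuseness and (S1) give
$$\Lambda\{Q:G\in F_n(Q)\}\le e^{Cm^2}\prod_{j\le m}(2\varepsilon_j/\rho)=\exp[-\{\tfrac14+o(1)\}mL].$$
By Fubini's theorem and Lemma S5,
$$\int_{\mathcal Q}\Pi\{A\cap F_n(Q)\}\,\Lambda(dQ)\le\exp[-\{\tfrac7{16}+c-o(1)\}mL].$$
The sequence $e^{-cmL/4}$ is summable in $n$. Markov's inequality and the Borel–Cantelli lemma show that, for $\Lambda$-almost every $Q\in\mathcal Q$ and all large $n$,
$$\Pi\{A\cap F_n(Q)\}\le\exp\{-(\tfrac7{16}+\tfrac c2)mL\}.$$

Lemmas S2 and S4 now give $\Pi_n(A)\to0$, simultaneously for all rational $\zeta>0$. Lemma S2 also gives $\Pi_n(F_n^c)\to0$. On $F_n\setminus A$,
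$$W(G,G_T)\le C\{\zeta+W(G^b,Q)\}\le C(\zeta+1/m).$$
Letting $\zeta\downarrow0$ proves the theorem. ∎

### S2.4 Proof of Remark 1

Let $\beta^*$ reproduce the observed regressions, with zero coefficients on the unobserved potential values. Suppose that $G\in\mathcal K_n$ and $\|\beta-\beta^*\|\le1/n$. Under $G$, we have $E(S_{1-z}^2\mid S_z)\le C$. By the chain rule and convexity of KL, the divergence for the full observation $(Z,S,Y)$ is $O(1/n)$.

The restriction on $\beta$ costs a prior factor $n^{-O(1)}$, which does not affect Lemma S4. Lemma S2 holds for the joint prior, because the affinity of the full laws is at most that of their $(Z,S)$ margins. The remaining steps concern only the prior of $G$. ∎

## S3 Proof of Theorem 2

Let $k^*$ be the number of atoms of a member of $\mathcal S$, and put
$$\lambda^*=\frac\alpha2+\frac{k^*-1}2+\frac{k^*}2+\frac{k_1+k_0}4 .$$
We regard a coupling as a matrix with $k_1$ rows and $k_0$ columns.

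*Lower bound.* Fix a member of $\mathcal S$, and assign the first $k^*$ stick-breaking atoms to its positive cells. Require their weights $v_k$ to be within $Cn^{-1/2}$ of the cell masses, and the remaining mass to be at most $n^{-1/2}$. By (S2), this has probability at least $cn^{-(k^*-1)/2-\alpha/2}$.

Require also that the first coordinate $a_k$ of each atom in row $i$ is within $Cn^{-1/4}$ of $x_i$, and that
$$\Big|\sum_{k\text{ in row }i}v_k(a_k-x_i)\Big|\le n^{-1/2}.$$
The set of such first coordinates has volume at least $cn^{-(k^*+k_1)/4}$. Impose the analogous conditions on the columns.

Taylor expansion bounds the error in the $j$th moment of each margin by $C^jn^{-1/2}$, for all $j$. Lemma S1(b) then gives $\Pi(\mathcal K_n)\ge cn^{-\lambda^*}$.

*Upper bound.* Let $N_{ij}$ be the open square of half-side $\zeta$ about $(x_i,y_j)$. Let $O$ be the complement of the union of these squares. Choose $\zeta$ smaller than half of every gap between the $x_i$ and between the $y_j$, and so small that $\alpha\{1-H(O)\}\le1/2$.

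Fix a coupling $(g_{ij})\notin\mathcal S$, and let $k>k^*$ be its number of positive cells. Let $\nu$ be the rank of the linear map from the masses of these cells to the row and column sums. A basic feasible solution on these cells has at most $\nu$ atoms, so $\nu\ge k^*$. Define the weakly open set
$$A_g=\{G:G(N_{ij})>g_{ij}/2\text{ whenever }g_{ij}>0\}.$$

Apply (S3) to $A_g\cap F_n$ with $u=n^{-1/2}$. On the event in (S3), every fixed polynomial $P$ satisfies
$$\Big|\int P\,d\Gamma_z-\int P\,dG_z^*\Big|\preceq n^{-1/2}.\tag{S7}$$
Each of the $k$ occupied squares contains an atom of mass at least $(g_{ij}/2\Xi)^2\ge\rho$. Select one from each square.

Take $P=\prod_i(x-x_i)^2$ in (S7), and its analogue for the other arm. This shows that $\Gamma(O)\preceq n^{-1/2}$, and that each selected atom is within $n^{-1/4+o(1)}$ of the center of its square.

Next use the Hermite interpolation polynomials at the points $x_i$. Take first the polynomial with value one at $x_i$, value zero at the other points, and zero derivative at all of them. Given the unselected atoms, (S7) confines the $i$th row sum of the selected masses to an interval of length $n^{-1/2+o(1)}$. The same holds for the column sums. The selected masses therefore occupy volume $\preceq n^{-\nu/2}$.

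Now take the polynomial that vanishes at all the points, with derivative one at $x_i$ and zero at the others. Given the masses, (S7) confines $\sum_{l\text{ in row }i}\gamma_l(a_l-x_i)$ to an interval of length $n^{-1/2+o(1)}$. The first coordinates therefore occupy volume $\preceq n^{-(k+k_1)/4}$. Likewise, the second coordinates occupy volume $\preceq n^{-(k+k_0)/4}$.

Finally, $\Gamma(O)$ depends only on the unselected atoms and is Gamma$(\alpha H(O),1)$. The condition $\Gamma(O)\preceq n^{-1/2}$ has probability $\preceq n^{-\alpha H(O)/2}$. Combining these bounds through (M) and (S3),
$$\Pi(A_g\cap F_n)\preceq n^{1/2-\alpha H(O)/2-\nu/2-k/2-(k_1+k_0)/4}\le n^{-\lambda^*-1/4}.$$
By Lemma S2, $\Pi_n(A_g)\to0$.

The couplings at distance at least $\epsilon$ from $\mathcal S$ form a compact set, which finitely many $A_g$ cover. Every limit point of a sequence $G_n\in F_n$ is a coupling, because all marginal moments converge. Hence, for large $n$, these finitely many sets cover every $G\in F_n$ at distance at least $\epsilon$ from $\mathcal S$. Since $\Pi_n(F_n^c)\to0$, the theorem follows. ∎

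## S4 Proof of Theorem 3

*Step 1: the margins determine the coupling almost surely.* Let $\tilde G$ be the image of $G$ after deleting the cross-arm block of each covariance matrix. We claim that $\tilde G$ is determined by the two marginal densities, on a set of prior probability one.

First, each density determines its own mixing measure. For finite Normal mixtures this is the theorem of Yakowitz and Spragins (1968). For a common covariance, suppose that $\mu*N(0,A)=\mu'*N(0,A')$ with $\mu$ and $\mu'$ discrete. If $x^{\top}Ax>x^{\top}A'x$ for some $x$, Fourier transformation shows that the projection of $\mu'$ on $x$ is a convolution with a nondegenerate Normal. This contradicts discreteness. By symmetry $A=A'$, and then $\mu=\mu'$.

By Assumption 4(a), the two marginal mixing measures have the same distinct weights. Pairing atoms of equal weight recovers $\tilde G$, which proves the claim.

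By the Lusin–Souslin theorem, $\tilde G$ is almost surely a measurable function of the observed law, and hence of the infinite data sequence. The martingale argument of Doob (1949) now applies. For prior-almost every $G$, under data generated by $G$, the posterior probability of every neighborhood of $\tilde G$ tends to one.

*Step 2: approximation.* Let $e$ be a coupling of $f=(f_1,f_0)$, let $O\ni e$ be weakly open, and let $\zeta>0$. For small $\epsilon$, the densities $f_z*N(0,\epsilon\,\mathrm{Id})$ are within $\zeta/2$ of $f_z$ in $L_1$. The marginal densities are $L_1$-continuous under weak convergence of $\tilde G$. Moreover, Normal noise whose covariance has small trace changes a law only slightly in the Prokhorov metric, whatever its cross-arm block.

Hence, for small $\epsilon$, the image of $e\otimes\delta_{\epsilon\,\mathrm{Id}}$ has an open neighborhood $\mathcal N$ with two properties. If $\tilde G\in\mathcal N$, then $e_G\in O$, and the margins of $e_G$ are within $\zeta$ of $f$. By Assumption 4(c), $\mathcal N$ has positive prior probability. Step 1 therefore provides margins $f'$ within $\zeta$ of $f$ such that
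$$E_{f'}\Pi_n(e_G\in O)\to1 .$$

*Step 3: category.* Let $O$ range over a countable base of the weak topology. Let $\mathcal V_O$ be the set of pairs $f$ that have a coupling in $O$, and define
$$\mathcal U_{O,N}=\{f:E_f\Pi_n(e_G\in O)>1-1/N\text{ for some }n\ge N\}.$$
For fixed $n$, the expectation of a bounded statistic is $L_1$-continuous in $f$, so $\mathcal U_{O,N}$ is open. By Step 2, its closure contains $\mathcal V_O$. Thus $\mathcal V_O\setminus\mathcal U_{O,N}$ lies in the boundary of an open set and is nowhere dense.

Let $f$ lie outside the countable union of these sets, and let $e$ be any coupling of $f$. Choose basic neighborhoods $O_k$ shrinking to $e$. For every $k$, we have $f\in\mathcal U_{O_k,k}$. So there is $n_k\ge k$ with $E_f\Pi_{n_k}(e_G\in O_k)>1-1/k$. This proves (a).

For (b), take $O$ in the space of distributions on $\Theta^2$, and replace $f$ by $(G_1^*,G_0^*)$. The Dirichlet process has distinct weights and distinct coordinates almost surely, so Step 1 applies to $G$ itself. Its full weak support gives Step 2. Weak convergence of $G_z^*$ implies $L_1$ convergence of $\phi*G_z^*$, so Step 3 is unchanged. ∎
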